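\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[A short proof of a mean value formula]{A short proof of a mean value formula for a product of $GL(2)$ and $GL(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkanova, Bhowmik, Frolenkov and Raulf found the complete asymptotic expansion of the mean value of $L(f,1/2)L(\sym^2f,1/2)$ in the weight aspect. We derive their formula from approximate functional equations, the Petersson formula and Poisson summation. The error terms are estimated with two recurrence relations for Bessel functions, and the double Dirichlet series in the second main term is continued without automorphic forms of half-integral weight.
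\end{abstract}

\keywords{symmetric square $L$-functions; mixed moments; double Dirichlet series; Poisson summation.}
\subjclass[2020]{Primary: 11F67; Secondary: 11F11, 11M32.}

\maketitle

\tableofcontents

\section{Introduction}

Much of what we know about central values of $L$-functions comes from their moments. The leading terms of these moments have been predicted in great generality \cite{CFKRS}, but a complete asymptotic expansion is available for only a few families.

Such expansions are usually extracted from exact formulas, at the price of a delicate study of the special functions that occur in them. Approximate functional equations are easier to handle, but tend to give weaker error terms. In this paper we show that they lose nothing for the product of a Hecke $L$-function and its symmetric square, averaged over the weight.

The second main term of this moment contains a value of the double Dirichlet series
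\begin{equation}\label{eq:Lg}
L_g^-(s):=\frac18\sum_{l=1}^{\infty}\frac{\LL_{-4l}(1/2)}{l^{s+1/2}},
\end{equation}
where
\begin{equation}\label{eq:Ln}
\LL_n(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^{\infty}
\frac{\#\{t \bmod 2q:\ t^2\equiv n \Mod{4q}\}}{q^s}.
\end{equation}
Both series are understood by analytic continuation. The notation is that of \cite{BBFR1}.

Let $H_{2k}$ be the basis of normalized Hecke eigenforms for the cusp forms of weight $2k$ and level $1$. We attach to $f\in H_{2k}$ the harmonic weight
\[
\omega(f):=\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle}.
\]
Write $\psi=\Gamma'/\Gamma$, and let $\gamma$ be Euler's constant. Stirling's formula \cite[\S5.11]{HMF} provides absolute constants $p_r$, $q_r$, with $q_0=1$, such that for every integer $A\ge1$, as $t\to\infty$,
\begin{align}
\psi\Big(\frac t2-\frac14\Big)+\psi\Big(\frac t2+\frac14\Big)
&=2\log\frac t2+\sum_{r=1}^{A}\frac{p_r}{t^r}+O(t^{-A-1}),\label{eq:p}\\
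\frac{\Gamma(t/2-1/4)}{\Gamma(t/2+1/4)}
&=\sqrt{\frac2t}\,\bigg(\sum_{r=0}^{A}\frac{q_r}{t^r}+O(t^{-A-1})\bigg).\label{eq:q}
\end{align}
The following is the main theorem of Balkanova, Bhowmik, Frolenkov and Raulf \cite{BBFR1}, with its two polynomials written out.

\begin{thm}\label{thm:main}
Let $h$ be a smooth function supported in $[\theta_1,\theta_2]$, where $0<\theta_1<\theta_2$, such that $\|h^{(n)}\|_1\ll_n1$ for all $n\ge0$. Put
\[
H:=\int_0^\infty h(y)\,dy,\qquad H_1:=\int_0^\infty h(y)\log y\,dy.
\]
For every fixed integer $A\ge1$ we have, as $K\to\infty$,
\begin{multline}\label{eq:main}
\sum_k h\Big(\frac{4k}{K}\Big)\sum_{f\in H_{4k}}\omega(f)L(f,1/2)L(\sym^2f,1/2)\\
=\frac{HK}{4}\zeta(3/2)\bigg(2\log K-3\log2\pi-2\log2+\frac\pi2+3\gamma+\frac{2\zeta'(3/2)}{\zeta(3/2)}\bigg)\\
+\frac{H_1K}{2}\zeta(3/2)+P_h(1/K)+L_g^-(1/4)\sqrt K\,Q_h(1/K)+O(K^{-A}),
\end{multline}
where
\begin{align*}
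P_h(x)&:=\frac{\zeta(3/2)}{4}\sum_{r=1}^{A}p_rx^{r-1}\int_0^\infty h(y)y^{-r}\,dy,\\
Q_h(x)&:=4\sqrt\pi\sum_{r=0}^{A}q_rx^{r}\int_0^\infty h(y)y^{-r-1/2}\,dy.
\end{align*}
\end{thm}

The proof in \cite{BBFR1} has three substantial ingredients. It starts from the exact formula of Balkanova and Frolenkov \cite{BF} for the twisted first moment of $L(\sym^2f,1/2)$. It treats the hypergeometric functions in that formula by Liouville--Green approximations of arbitrary order. Finally, it continues $L_g^-$ by means of Eisenstein series of weight $1/2$ and a modified form of a theorem of M\"uller. We use none of these.

Our proof runs as follows. Two approximate functional equations and the Petersson formula lead to Kloosterman sums $S(l,n^2;c)$, with $l$ and $n$ essentially at most $K$. The average over the weight splits into an alternating and a non-alternating sum of Bessel functions. The first is negligible (Lemma \ref{lem:ET1}). The second, as a function of $n$, varies on the scale $cK/\sqrt l$. This is much longer than the period $c$ of the Kloosterman sum, which may therefore be replaced by its mean value (Lemma \ref{lem:ET2}). These mean values are the Dirichlet coefficients of $\LL_{-4l}(s)/\zeta(2s)$, and they produce the second main term (Corollary \ref{cor:ND}). They are in turn periodic in $l$, and a second use of the same summation formula continues $L_g^-$ (Lemma \ref{lem:cont}). The diagonal gives the remaining terms (Corollary \ref{cor:D}).

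Besides the Petersson formula, we quote only the functional equations of the $L$-functions involved and textbook facts about $\Gamma$, $\zeta$ and $J_\nu$. Kloosterman sums are bounded trivially, and no sum is truncated.

Two later papers treat the same moment. In \cite{BBFR2} the authors of \cite{BBFR1} prove a reciprocity formula and the bound $O(\log^3k)$ for a single weight. Huang and Li \cite{HL} average over intervals of length $T\geq K^\epsilon$, using approximate functional equations, Poisson summation, stationary phase and a large sieve inequality. Their error term $O(K^\epsilon+TK^{-1/4+\epsilon})$ is larger than the second main term. For the level aspect see Munshi and Sengupta \cite{MS}.

Several of our steps have precedents. The opening is standard, and is close to Khan's treatment \cite{Kh} of the twisted first moment of $L(\sym^2f,1/2)$. The factor $(1-16s^2)^2$ in \eqref{eq:V}, which removes two poles, is taken from \cite{BBFR1}. The evaluation of an integral by oddness in Lemma \ref{lem:ND} was carried out for $l=1$ by Liu \cite{Liu}, and its value is one of the terms of the exact formula in \cite{BF}. Lemma \ref{lem:bessel} is a crude substitute for the usual asymptotic formula \cite[Lemma 5.8]{Iw} for sums of Bessel functions. The continuation of series such as \eqref{eq:Lg} goes back to Shintani \cite{Shin}. Our proof of it adapts the familiar treatment of moments of quadratic Dirichlet $L$-functions by Poisson summation \cite{So,Y}.

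Throughout, $e(x)=\exp(2\pi ix)$, the letter $B$ denotes an arbitrary fixed positive integer, and $K$ is large in terms of all fixed parameters. Implied constants may depend on these parameters, on $\theta_1,\theta_2$ and on the bounds for $\|h^{(n)}\|_1$.

\section{Main tools}

\subsection{Summation against a periodic function}

\begin{lem}\label{lem:poisson}
Let $a:\Z\to\C$ have period $c$ and mean value $\mu$, and suppose that $|a|\le c$. Let $j\ge2$. There is a continuous function $\beta$, depending only on $a$ and $j$, such that $|\beta|\le c^{j+1}$ and
\[
\sum_{n=1}^\infty a(n)F(n)=\mu\int_0^\infty F(y)\,dy+\int_0^\infty\beta(y)F^{(j)}(y)\,dy
\]
whenever $F\in C^j(\R)$ vanishes on $(-\infty,0]$ and $F,F',\dots,F^{(j)}$ are integrable.
\end{lem}

\begin{proof}
Write $a(n)=\sum_{m\bmod c}\hat a(m)e(mn/c)$, so that $\hat a(0)=\mu$ and $|\hat a|\le c$. By Poisson summation the left side is $\sum_{m\in\Z}\hat a(m)\int F(y)e(my/c)\,dy$. Integrating by parts $j$ times in each term with $m\neq0$ gives the formula with
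\[
\beta(y)=\sum_{m\ne0}\hat a(m)\Big(\frac{ic}{2\pi m}\Big)^je\Big(\frac{my}{c}\Big).\qedhere
\]
\end{proof}

In particular, taking $c=1$, we have for $d\in\{2,4\}$ and for $h_1(y)=h(y)y^{\alpha}$ or $h_1(y)=h(y)\log y$
\begin{equation}\label{eq:riemann}
\sum_kh_1\Big(\frac{dk}{K}\Big)=\frac Kd\int_0^\infty h_1(y)\,dy+O(K^{-B}).
\end{equation}

\subsection{Sums of Bessel functions}

We say that a smooth function $u$ on $\R$ has \emph{size} $X$ if it is supported on $t\asymp K$ and $u^{(r)}\ll_rXK^{-r}$ for all $r\ge0$. For example, $h(2t/K)$ has size $1$.

\begin{lem}\label{lem:bessel}
Let $u$ have size $X$. For fixed integers $j,m\ge0$ and all $x>0$ we have
\begin{align}
\sum_ku(k)J_{2k-1}^{(j)}(x)&\ll XK^{1-j}(x/K)^m,\label{eq:plus}\\
\sum_k(-1)^ku(k)J_{2k-1}(x)&\ll XK(x/K^2)^j.\label{eq:minus}
\end{align}
\end{lem}

\begin{proof}
We use the bound $|J_\nu(x)|\le1$ for $\nu\geq0$ and the recurrences
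\[
J_\nu'=\frac12(J_{\nu-1}-J_{\nu+1}),\qquad J_\nu=\frac{x}{2\nu}(J_{\nu-1}+J_{\nu+1});
\]
see \cite[(10.14.1), (10.6.1)]{HMF}. Applying the second recurrence $m$ times shows that $J_\nu(x)\ll(x/K)^m$ for $\nu\asymp K$.

For a function $v$ of size $Y$ put
\[
\Delta v(\nu):=\frac{v(\nu+1)-v(\nu-1)}2,\qquad v^*(\nu):=\frac{v(\nu)}{\nu}.
\]
Both have size $Y/K$. The recurrences and a shift of the index give
\begin{align*}
\sum_\nu v(\nu)J_\nu'(x)&=\sum_\nu\Delta v(\nu)J_\nu(x),\\
\sum_\nu i^\nu v(\nu)J_\nu(x)&=ix\sum_\nu i^\nu\Delta(v^*)(\nu)J_\nu(x),
\end{align*}
where $\nu$ runs over one class modulo $2$ on the left and over the other class on the right. Start with $\nu=2k-1$ and $v(\nu)=u((\nu+1)/2)$, noting that $i^\nu=-i(-1)^k$. Apply the relevant identity $j$ times, and estimate the resulting $O(K)$ terms trivially.
\end{proof}

\subsection{The double Dirichlet series}

Let $S(l,m;c)=\sum^*_{d\bmod c}e((dl+\bar dm)/c)$ be the Kloosterman sum, and let
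\[
a_c(l):=\frac1c\sum_{n\bmod c}S(l,n^2;c).
\]
Clearly $|a_c(l)|\le c$. As a function of $l$, it has period $c$, and its mean value is $1$ for $c=1$ and $0$ for $c>1$. The next identity is well known.

\begin{lem}\label{lem:coeff}
For $l\geq1$ and $\Re s>2$ we have $\LL_{-4l}(s)=\zeta(2s)\sum_{c\ge1}a_c(l)c^{-s}$.
\end{lem}

\begin{proof}
The substitution $n\mapsto dn$ gives $a_c(l)=c^{-1}\sum_{n\bmod c}\sum_{d\bmod c}^*e(d(n^2+l)/c)$. Reducing the fractions $d/q$ to lowest terms, we find
\[
\#\{n\bmod q:\ n^2\equiv-l\Mod q\}=\frac1q\sum_{n,d\bmod q}e\Big(\frac{d(n^2+l)}q\Big)=\sum_{c\mid q}a_c(l).
\]
With $t=2n$, the left side is the $q$th coefficient in the series \eqref{eq:Ln} for $\LL_{-4l}$.
\end{proof}

By \cite[Proposition 3]{Z}, $\LL_{-4l}(s)$ is the product of a Dirichlet polynomial and the $L$-function of the quadratic character of $\Q(\sqrt{-l})$, and $(4l/\pi)^{s/2}\Gamma(\frac{s+1}2)\LL_{-4l}(s)$ is invariant under $s\mapsto1-s$. Hence
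\[
\Lambda_l(w):=\Big(\frac{4l}\pi\Big)^{w/2}\frac{\Gamma(3/4+w/2)}{\Gamma(3/4)}\LL_{-4l}(1/2+w)
\]
is even and entire, and decays exponentially in vertical strips. Lemma \ref{lem:coeff} says that on the line $\Re w=2$
\begin{equation}\label{eq:Lambda}
\Lambda_l(w)=\phi(w)(4l)^{w/2}\sum_{c=1}^\infty\frac{a_c(l)}{c^{1/2+w}},\qquad
\phi(w):=\frac{\Gamma(3/4+w/2)}{\pi^{w/2}\Gamma(3/4)}\zeta(1+2w).
\end{equation}
The function $\phi$ also decays exponentially in vertical strips. The poles of its gamma factor are cancelled by trivial zeros of $\zeta$, so its only pole is at $w=0$. Since $\psi(3/4)=\pi/2-\gamma-3\log2$, we have
\begin{equation}\label{eq:laurent}
\phi(w)=\frac1{2w}+\frac14\Big(3\gamma+\frac\pi2-3\log2-\log\pi\Big)+O(w).
\end{equation}

\begin{lem}\label{lem:cont}
The series
\[
\DD(s):=\sum_{l=1}^\infty\frac{\LL_{-4l}(1/2)}{l^s}=8L_g^-(s-1/2)
\]
converges absolutely for $\Re s>2$. The function $(s-1)^2\DD(s)$ extends to an entire function of polynomial growth in vertical strips.
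\end{lem}

\begin{proof}
Since $\Lambda_l$ is even, \eqref{eq:Lambda} gives
\[
\LL_{-4l}(1/2)=\Lambda_l(0)=\frac1{\pi i}\int_{(2)}\Lambda_l(w)\frac{dw}w=\sum_{c=1}^\infty\frac{a_c(l)}{\sqrt c}U\Big(\frac l{c^2}\Big),
\]
where
\[
U(y):=\frac1{\pi i}\int_{(2)}\phi(w)(4y)^{w/2}\frac{dw}w.
\]
Moving the contour shows that $y^rU^{(r)}(y)\ll y^\tau$ for all fixed $r\ge0$ and $\tau>0$. The case $r=0$, $\tau=1$ shows that the double sum over $l$ and $c$ converges absolutely for $\Re s>2$.

Put $U_s(y):=y^{-s}U(y)$, so that $l^{-s}U(l/c^2)=c^{-2s}U_s(l/c^2)$. Fix $j\ge2$ and apply Lemma \ref{lem:poisson} to the sum over $l$, for each $c$. Only $c=1$ has a non-zero mean value, and therefore
\[
\DD(s)=\int_0^\infty U_s(y)\,dy+\sum_{c=1}^\infty c^{3/2-2s-2j}\int_0^\infty\beta_c(c^2y)U_s^{(j)}(y)\,dy,
\]
with $\beta_c$ independent of $s$ and $|\beta_c|\le c^{j+1}$.

By Mellin inversion the first integral equals $4^s\phi(2s-2)/(2s-2)$, whose only singularity is a double pole at $s=1$. In any vertical strip contained in $\Re s\ge2-j/2$ we have
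\[
U_s^{(j)}(y)\ll(1+|s|)^j\min(1,y^{-2}),
\]
so the $c$th term of the series is $O((1+|s|)^jc^{-3/2})$. Thus the series is holomorphic for $\Re s>2-j/2$ and grows polynomially in vertical strips there. As $j$ is arbitrary, the lemma follows.
\end{proof}

\section{Preliminary evaluation}

Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of $f\in H_{2k}$. For $\Re s>1$,
\[
L(f,s)=\sum_{l=1}^\infty\frac{\lambda_f(l)}{l^s},\qquad L(\sym^2f,s)=\zeta(2s)\sum_{n=1}^\infty\frac{\lambda_f(n^2)}{n^s}.
\]
By the theorems of Hecke and Shimura \cite{Shim}, the functions
\begin{gather*}
(2\pi)^{-s}\Gamma\Big(s+k-\frac12\Big)L(f,s),\\
\pi^{-3s/2}\Gamma\Big(\frac{s+1}2\Big)\Gamma\Big(k+\frac{s-1}2\Big)\Gamma\Big(k+\frac s2\Big)L(\sym^2f,s)
\end{gather*}
are entire and bounded in vertical strips, and under $s\mapsto1-s$ they are multiplied by $(-1)^k$ and $1$, respectively. The usual contour shift \cite[Theorem 5.3]{IK} gives
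\begin{equation}\label{eq:AFE}
\begin{split}
L(f,1/2)&=\big(1+(-1)^k\big)\sum_{l=1}^\infty\frac{\lambda_f(l)}{\sqrt l}V_k(l),\\
L(\sym^2f,1/2)&=2\sum_{n=1}^\infty\frac{\lambda_f(n^2)}{\sqrt n}W_k(n),
\end{split}
\end{equation}
where
\begin{align}
V_k(y)&:=\frac1{2\pi i}\int_{(2)}(1-16s^2)^2e^{s^2}\,\frac{\Gamma(k+s)}{\Gamma(k)}\,\frac{ds}{(2\pi y)^ss},\label{eq:V}\\
W_k(y)&:=\frac1{2\pi i}\int_{(2)}\phi(w)\,\frac{\Gamma(k-\frac14+\frac w2)\Gamma(k+\frac14+\frac w2)}{\Gamma(k-\frac14)\Gamma(k+\frac14)}\,\frac{dw}{(\pi y)^ww}.\label{eq:W}
\end{align}
These integrals are defined for real $k$, and from now on $k\asymp K$. For $z$ in a fixed vertical strip and fixed $m\ge0$ we have
\begin{equation}\label{eq:gamma}
\partial_k^m\,\frac{\Gamma(k+z)}{\Gamma(k)}\ll K^{\Re z-m}(1+|z|)^m.
\end{equation}
For $m=0$ this follows from $|\Gamma(k+z)|\le\Gamma(k+\Re z)$. The general case follows because the logarithmic derivative $\psi(k+z)-\psi(k)$ has $r$th derivative $O(|z|K^{-r-1})$, as one sees from $\psi'(\xi)=\sum_{n\ge0}(\xi+n)^{-2}$.

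\begin{lem}\label{lem:weights}
Fix $\sigma,\tau>0$ and integers $m,r\ge0$. For all $y>0$,
\[
K^my^r\partial_k^m\partial_y^rV_k(y)\ll(K/y)^\sigma,\qquad K^my^r\partial_k^m\partial_y^rW_k(y)\ll(K/y)^\tau.
\]
Consequently, the function
\[
u_r(k):=h\Big(\frac{2k}K\Big)V_k(l)\,\partial_y^r\Big(\frac{W_k(y)}{\sqrt y}\Big)
\]
has size $y^{-r-1/2}(K/l)^\sigma(K/y)^\tau$, uniformly in $l\geq1$ and $y>0$.
\end{lem}

\begin{proof}
Move the contours to $\Re s=\sigma$ and $\Re w=\tau$, differentiate under the integral sign and apply \eqref{eq:gamma}. The powers of $|s|$ and $|w|$ are absorbed by $e^{s^2}$ and $\phi(w)$.
\end{proof}

\begin{lem}\label{lem:shift}
Let $Z(s)=\sum_{l\geq1} b_ll^{-s}$ be a fixed Dirichlet series, absolutely convergent for $\Re s\ge2$. Suppose that $(1-16s^2)^2Z(s)$ extends to an entire function of polynomial growth in vertical strips. Then
\[
\sum_{l=1}^\infty b_lV_k(l)=Z(0)+O(K^{-B}).
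\]
\end{lem}

\begin{proof}
Insert \eqref{eq:V}, sum over $l$ and move the contour to $\Re s=-B$. The only pole crossed is $s=0$, and the new integral is bounded by \eqref{eq:gamma}.
\end{proof}

We now decompose the moment. Put
\[
\MM_k:=\sum_{f\in H_{2k}}\omega(f)L(f,1/2)L(\sym^2f,1/2).
\]
This vanishes for odd $k$, so the left side of \eqref{eq:main} is $\sum_kh(2k/K)\MM_k$. We insert \eqref{eq:AFE} and apply the Petersson formula \cite[Theorem 3.6]{Iw}
\[
\sum_{f\in H_{2k}}\omega(f)\lambda_f(l)\lambda_f(m)=\delta_{l,m}+2\pi(-1)^k\sum_{c=1}^\infty\frac{S(l,m;c)}cJ_{2k-1}\Big(\frac{4\pi\sqrt{lm}}c\Big)
\]
with $m=n^2$. The diagonal $l=n^2$ contributes
\[
M^D:=\sum_{k\text{ even}}h\Big(\frac{2k}K\Big)M_k^D,\qquad M_k^D:=4\sum_{n=1}^\infty\frac{V_k(n^2)W_k(n)}{n^{3/2}}.
\]
Since $(1+(-1)^k)(-1)^k=1+(-1)^k$, the other terms contribute
\[
4\pi\sum_{l,c,n\ge1}\frac{S(l,n^2;c)}{c\sqrt l}\big(F_{l,c}^+(n)+F_{l,c}^-(n)\big),
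\]
where
\[
F_{l,c}^\pm(y):=\sum_k(\pm1)^kh\Big(\frac{2k}K\Big)V_k(l)\frac{W_k(y)}{\sqrt y}J_{2k-1}\Big(\frac{4\pi y\sqrt l}c\Big).
\]

Fix $j:=2A+7$. By Lemma \ref{lem:weights}, $F^+_{l,c}$ and its derivatives decay rapidly at infinity. As $J_{2k-1}$ has a zero of order $2k-1$ at the origin, $F^+_{l,c}$ extends by zero to a function in $C^j(\R)$. We may thus apply Lemma \ref{lem:poisson} to $F^+_{l,c}$ and the periodic function $n\mapsto S(l,n^2;c)$, whose mean value is $a_c(l)$. This yields
\begin{equation}\label{eq:decomp}
\sum_kh\Big(\frac{2k}K\Big)\MM_k=M^D+M^{ND}+ET_1+ET_2,
\end{equation}
where $M^{ND}:=\sum_kh(2k/K)M_k^{ND}$, the sum being over $k$ of both parities, and
\begin{gather*}
M_k^{ND}:=4\pi\sum_{l,c\ge1}\frac{a_c(l)V_k(l)}{c\sqrt l}\int_0^\infty\frac{W_k(y)}{\sqrt y}J_{2k-1}\Big(\frac{4\pi y\sqrt l}c\Big)dy,\\
ET_1:=4\pi\sum_{l,c,n\ge1}\frac{S(l,n^2;c)}{c\sqrt l}F_{l,c}^-(n),\qquad
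|ET_2|\le4\pi\sum_{l,c\ge1}\frac{c^j}{\sqrt l}\,\big\|(F_{l,c}^+)^{(j)}\big\|_1.
\end{gather*}
The rearrangements are justified by absolute convergence, which follows from Lemma \ref{lem:weights} and the bounds $|S(l,n^2;c)|\le c$ and $J_{2k-1}(x)\ll x^2$.

\section{Diagonal main term}

Let
\[
C_k:=3\gamma+\frac\pi2-3\log2\pi+\psi(k-1/4)+\psi(k+1/4).
\]

\begin{lem}\label{lem:D}
We have $M_k^D=\zeta(3/2)C_k+2\zeta'(3/2)+O(K^{-B}\log K)$.
\end{lem}

\begin{proof}
Move the contour in \eqref{eq:W} to $\Re w=-2B$, crossing only the double pole at $w=0$. By \eqref{eq:laurent} and \eqref{eq:gamma},
\[
4W_k(n)=C_k-2\log n+O\big((n/K)^{2B}\big).
\]
As $V_k(n^2)\ll(K/n^2)^B$, the remainder contributes $O(K^{-B})$ to $M_k^D$. To the other two terms apply Lemma \ref{lem:shift} with $Z(s)=\zeta(3/2+2s)$ and $Z(s)=\zeta'(3/2+2s)$. The only pole of these functions is at $s=-1/4$, and it has order at most $2$.
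\end{proof}

\begin{cor}\label{cor:D}
We have
\begin{multline*}
M^D=\frac{HK}{4}\zeta(3/2)\bigg(2\log\frac K2-3\log2\pi+\frac\pi2+3\gamma+\frac{2\zeta'(3/2)}{\zeta(3/2)}\bigg)\\
+\frac{H_1K}2\zeta(3/2)+P_h(1/K)+O(K^{-A}).
\end{multline*}
\end{cor}

\begin{proof}
Use Lemma \ref{lem:D} with $B=A+2$, expand $C_k$ by \eqref{eq:p} with $t=2k$, and sum over even $k$ by \eqref{eq:riemann} with $d=4$.
\end{proof}

\section{Non-diagonal main term}

\begin{lem}\label{lem:ND}
We have
\[
M_k^{ND}=4\sqrt{2\pi}\,L_g^-(1/4)\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}+O(K^{-B}).
\]
\end{lem}

\begin{proof}
For $b>0$ and $\Re w=2$, the Mellin transform of the Bessel function \cite[(10.22.43)]{HMF} is the absolutely convergent integral
\[
\int_0^\infty J_{2k-1}(2by)\,y^{-1/2-w}\,dy=\frac{b^{w-1/2}}2\,\frac{\Gamma(k-\frac14-\frac w2)}{\Gamma(k+\frac14+\frac w2)}.
\]
Insert \eqref{eq:W} into the definition of $M_k^{ND}$, use this formula with $b=2\pi\sqrt l/c$, and sum over $c$ by \eqref{eq:Lambda}. The factor $\Gamma(k+\frac14+\frac w2)$ cancels, leaving
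\[
M_k^{ND}=\sqrt{2\pi}\sum_{l=1}^\infty\frac{V_k(l)}{l^{3/4}}\,\frac1{2\pi i}\int_{(2)}\Lambda_l(w)\frac{\Gamma(k-\frac14+\frac w2)\Gamma(k-\frac14-\frac w2)}{\Gamma(k-\frac14)\Gamma(k+\frac14)}\,\frac{dw}w.
\]
The integrand is odd, and its only pole in $|\Re w|\le2$ is $w=0$. So the integral, with its factor $1/2\pi i$, is half the residue there, and
\[
M_k^{ND}=\frac{\sqrt{2\pi}}2\,\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}\sum_{l=1}^\infty\frac{\LL_{-4l}(1/2)}{l^{3/4}}V_k(l).
\]
By Lemma \ref{lem:cont} we may apply Lemma \ref{lem:shift} to $Z(s)=\DD(3/4+s)$, whose double pole is at $s=1/4$. It remains to note that $Z(0)=8L_g^-(1/4)$.
\end{proof}

\begin{cor}\label{cor:ND}
We have $M^{ND}=L_g^-(1/4)\sqrt K\,Q_h(1/K)+O(K^{-A})$.
\end{cor}

\begin{proof}
Use Lemma \ref{lem:ND} with $B=A+1$, expand by \eqref{eq:q} with $t=2k$, and sum over all $k$ by \eqref{eq:riemann} with $d=2$.
\end{proof}

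\section{Error terms}

Recall that $j=2A+7$ and that the functions $u_r$ were defined in Lemma \ref{lem:weights}.

\subsection{The alternating sum}

\begin{lem}\label{lem:ET1}
We have $ET_1\ll K^{-A}$.
\end{lem}

\begin{proof}
Apply \eqref{eq:minus} to $u_0$ with $y=n$, taking $\sigma=j/2+1$ and $\tau=j+1$. This gives
\[
F_{l,c}^-(n)\ll\frac K{\sqrt n}\Big(\frac Kl\Big)^{j/2+1}\Big(\frac Kn\Big)^{j+1}\Big(\frac{n\sqrt l}{cK^2}\Big)^j=\frac{K^{3-j/2}}{l\,n^{3/2}c^j}.
\]
Since $|S(l,n^2;c)|\le c$, we obtain $ET_1\ll K^{3-j/2}\le K^{-A}$.
\end{proof}

\subsection{The non-zero frequencies}

\begin{lem}\label{lem:ET2}
We have $ET_2\ll K^{-A}$.
\end{lem}

\begin{proof}
Put $b=4\pi\sqrt l/c$. By the Leibniz rule,
\[
(F_{l,c}^+)^{(j)}(y)=\sum_{r=0}^j\binom jr b^r\sum_ku_{j-r}(k)J_{2k-1}^{(r)}(by).
\]
Estimate the inner sum by \eqref{eq:plus}, with $r$ derivatives and $m=j-r+2$. The $r$th term is then
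\[
\ll b^r\,y^{r-j-1/2}\Big(\frac Kl\Big)^\sigma\Big(\frac Ky\Big)^\tau K^{1-r}\Big(\frac{by}K\Big)^{j-r+2}
=K\Big(\frac bK\Big)^{j+2}\Big(\frac Kl\Big)^\sigma y^{3/2}\Big(\frac Ky\Big)^\tau.
\]
Take $\sigma=j/2+2$. Take $\tau=1$ for $y\le K$ and $\tau=3$ for $y>K$, so that the integral of $y^{3/2}(K/y)^\tau$ over $y>0$ is $O(K^{5/2})$. It follows that
\[
\big\|(F_{l,c}^+)^{(j)}\big\|_1\ll\frac{K^{7/2-j/2}}{l\,c^{j+2}}.
\]
Hence $ET_2\ll K^{7/2-j/2}\sum_{l,c}l^{-3/2}c^{-2}\ll K^{-A}$.
\end{proof}

Theorem \ref{thm:main} follows on inserting Corollaries \ref{cor:D} and \ref{cor:ND} and Lemmas \ref{lem:ET1} and \ref{lem:ET2} into \eqref{eq:decomp}.

\begin{rem}
The proof also applies to shorter averages. Replace $h(2k/K)$ by a smooth function $u(k)$, supported on $k\asymp K$, with $u^{(r)}\ll_r T^{-r}$ and $K^{1/2+\epsilon}\le T\le K$. In Lemma \ref{lem:bessel} each application of $\Delta$ now gains $T^{-1}$ instead of $K^{-1}$. The bounds for $ET_1$ and $ET_2$ are therefore multiplied by at most $(K/T)^j$, and become $O(K^{7/2-j\epsilon})$. Lemmas \ref{lem:D} and \ref{lem:ND} do not involve the test function. Taking $j$ large, we get
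\begin{multline*}
\sum_ku(k)\MM_k=\sum_{k\text{ even}}u(k)\big(\zeta(3/2)C_k+2\zeta'(3/2)\big)\\
+4\sqrt{2\pi}\,L_g^-(1/4)\sum_ku(k)\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}+O(K^{-A}).
\end{multline*}
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBFR1} O. Balkanova, G. Bhowmik, D. Frolenkov, N. Raulf, \emph{A mean value result for a product of $GL(2)$ and $GL(3)$ $L$-functions}, Mathematika 65 (2019), 743--762; arXiv:1710.01388.

\bibitem{BBFR2} O. Balkanova, G. Bhowmik, D. Frolenkov, N. Raulf, \emph{Mixed moment of $GL(2)$ and $GL(3)$ $L$-functions}, Proc. London Math. Soc. 121 (2020); arXiv:1811.03553.

\bibitem{BF} O. Balkanova, D. Frolenkov, \emph{The mean value of symmetric square $L$-functions}, Algebra Number Theory 12 (2018), 35--59; arXiv:1610.06331.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

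\bibitem{HL} B. Huang, L. Li, \emph{Mixed moments of $GL(2)$ and symmetric square $L$-functions}, arXiv:2403.08324.

\bibitem{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Colloq. Publ. 53, Amer. Math. Soc., 2004.

\bibitem{Kh} R. Khan, \emph{Non-vanishing of the symmetric square $L$-function at the central point}, Proc. London Math. Soc. 100 (2010), 736--762; arXiv:0803.1870.

\bibitem{Liu} S. Liu, \emph{The first moment of central values of symmetric square $L$-functions in the weight aspect}, Ramanujan J. 46 (2018); arXiv:1610.07652.

\bibitem{MS} R. Munshi, J. Sengupta, \emph{A case of simultaneous non-vanishing of automorphic $L$-functions}, Acta Arith. 182 (2018), 1--11.

\bibitem{HMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge Univ. Press, 2010.

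\bibitem{Shim} G. Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. 31 (1975), 79--98.

\bibitem{Shin} T. Shintani, \emph{On zeta-functions associated with the vector space of quadratic forms}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 25--65.

\bibitem{So} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=1/2$}, Ann. of Math. 152 (2000), 447--488.

\bibitem{Y} M. P. Young, \emph{The first moment of quadratic Dirichlet $L$-functions}, Acta Arith. 138 (2009), 73--99; arXiv:0804.4141.

\bibitem{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
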